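# ON THE CARDINALITIES OF $\aleph_1$-FREE ABELIAN GROUPS WITH PRESCRIBED ENDOMORPHISM RING

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

A group is $\aleph_1$-free when it has no countable non-free subgroup. All groups in this paper are abelian, all rings have $1\ne0$, and we work in ZFC. The central case of our theorem reads as follows.

*Every ring $R$ with $\aleph_1$-free additive group is the endomorphism ring of an $\aleph_1$-free group of cardinality $|R|^+$.*

Two kinds of ZFC constructions of such groups have been available. The Black Box yields groups of cardinality $\lambda=\lambda^{\aleph_0}>|R|$, see Shelah [15] and Corner, Göbel [4]. Göbel and Shelah [11] combined it with the "Shelah elevator" to realize every cotorsion-free ring $R$ by a cotorsion-free group in each cardinality $\lambda\ge\mu=\mu^{\aleph_0}>|R|$. The more recent theorems of Göbel, Herden, Shelah [7] and Asgharzadeh, Golshani, Shelah [1] give higher degrees of freeness, again in cardinalities at least $|R|^{\aleph_0}$.

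The second kind starts with Göbel and Shelah [9], who proved that $R$ is the endomorphism ring of an $\aleph_1$-free group of cardinality $\lambda$ provided that $R^+$ is free and $|R|<\lambda\le 2^{\aleph_0}$. This was extended, for the same cardinals, to modules over countable principal ideal domains [10] and to topological rings [5]. We remove the upper bound on $\lambda$ and replace freeness of $R^+$ by the necessary condition.

**Main Theorem 4.1.** *Let $\lambda$ be an uncountable cardinal and $R$ a ring with $|R|<\lambda$. There is an $\aleph_1$-free group $G$ of cardinality $\lambda$ with $\operatorname{End}G\cong R$ if and only if $R^+$ is $\aleph_1$-free. In that case there are $2^\lambda$ such groups with no non-zero homomorphism between any two of them.*

The essential new range is $|R|<\lambda<|R|^{\aleph_0}$. There we know of no earlier ZFC theorem which allows $R^+$ to be non-free or $\lambda$ to exceed $2^{\aleph_0}$. The main step is Proposition 2.6, which replaces the prediction of homomorphisms by a count of their values.

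If $R^+$ is free, we also obtain the case $|R|=\lambda$ (Theorem 4.2). For instance, every integral group ring of cardinality $\aleph_1$ is the endomorphism ring of an $\aleph_1$-free group of cardinality $\aleph_1$. The indecomposable groups, superdecomposable groups and counterexamples to Kaplansky's test problems derived in [9] now exist in every uncountable cardinality. Theorem 4.3 is a topological version.

The Main Theorem is sharp. By [9, Theorem 5.1], its groups cannot be made $\aleph_2$-free in ZFC. In Section 5 we show that the hypothesis $|R|<\lambda$ cannot be weakened to $|R|\le\lambda$: *there is a commutative ring of cardinality $\beth_\omega$ which is the endomorphism ring of an $\aleph_1$-free group of cardinality $\lambda$ exactly when $\lambda>\beth_\omega$.*

## 2. THE BUILDING BLOCKS, $\aleph_1$-FREE GROUPS WITH A DISTINGUISHED ELEMENT

Throughout, $\lambda$ is an uncountable cardinal. Maps act on the left, and "almost all" means all but finitely many. By Pontryagin's criterion [6, Theorem 19.1], a torsion-free group is $\aleph_1$-free if and only if its subgroups of finite rank are finitely generated.

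**Observation 2.1.** *The class of $\aleph_1$-free groups is closed under subgroups, direct products, extensions, tensor products and unions of chains of pure subgroups.*

**Proof.** A subgroup of finite rank of a product embeds in a finite subproduct. A subgroup of finite rank of the union of a pure chain lies in one member of the chain. An extension of finitely generated groups is finitely generated. A countable subgroup of $M\otimes N$ lies in $M_0\otimes N_0$ for some countable subgroups $M_0\subseteq M$ and $N_0\subseteq N$. ∎

We regard a torsion-free group $M$ as a subgroup of $\mathbb QM=\mathbb Q\otimes M$. For an infinite set $P$ of primes, $\mathbb Z_P$ is the ring of rationals with denominators prime to every $p\in P$, and $M_P=\mathbb Z_PM$. Congruences modulo $p\in P$ in $M_P$ refer to $pM_P$.

**Observation 2.2.** *Let $M$ be $\aleph_1$-free, $y,z\in M_P$ and $z\neq0$. Each of the congruences $z\equiv0 \pmod p$ and $y\equiv\lfloor\sqrt p\rfloor z\pmod p$ holds for only finitely many $p\in P$.*

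**Proof.** The group $U=M\cap(\mathbb Qy+\mathbb Qz)$ is free and pure in $M$, so the congruences may be read in $U_P$. Applying a homomorphism $U_P\to\mathbb Z_P$ which is non-zero at $z$ and clearing denominators, we may assume $y,z\in\mathbb Z$. Then $0<|z|<p$ and $0<|y-\lfloor\sqrt p\rfloor z|<p$ for all large $p$. ∎

Fix $P$ and a set $T$. A *ladder* $\ell$ on $T$ consists of an infinite set $P_\ell\subseteq P$ and, for each $p\in P_\ell$, an integer $k_\ell(p)$ and an element $t_\ell(p)$ of the free group on $T$. We require $t_\ell(p)$ to have the form $t$ or $t-t'$ with $t\ne t'$ in $T$, and write $[t_\ell(p)]\subseteq T$ for its support. A family $\mathcal L$ of ladders is *admissible* if the following hold.

(L1) For $\ell\in\mathcal L$ and $t\in T$, we have $t\in[t_\ell(p)]$ for only finitely many $p$.

(L2) For distinct $\ell,\ell'\in\mathcal L$, we have $[t_\ell(p)]\cap[t_{\ell'}(p)]=\emptyset$ for almost all $p\in P_\ell\cap P_{\ell'}$.

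Given such a family, let $F$ be free on $\{\bot\}\cup T\cup\{x_\ell:\ell\in\mathcal L\}$, and put
$$r_{\ell p}=x_\ell-t_\ell(p)-k_\ell(p)\bot,\qquad A=F+\sum_{\ell\in\mathcal L,\ p\in P_\ell}\mathbb Z\,p^{-1}r_{\ell p}\subseteq\mathbb QF .$$
We call $A$ a *$P$-block*. Every homomorphism $\varphi:A\to M_P$ satisfies
$$\varphi x_\ell\equiv\varphi t_\ell(p)+k_\ell(p)\varphi\bot\pmod p\qquad(p\in P_\ell).\tag{1}$$

**Lemma 2.3.** *If $A$ is a $P$-block, then $A/\mathbb Z\bot$ is $\aleph_1$-free.*

**Proof.** Let $J$ be a finite subset of the basis of $F$ with $\bot\in J$, and let $a\in A\cap\mathbb QJ$. Write $a$ as a finite sum
$$a=f+\sum_p p^{-1}y_p,\qquad f\in F,\quad y_p=\sum_\ell n_{\ell p}r_{\ell p},\quad 0\le n_{\ell p}<p .$$
The coordinates of $a$ outside $J$ vanish. Hence, for each $p$, all coordinates of $y_p$ outside $J$ are divisible by $p$. The $x_\ell$-coordinate shows that $n_{\ell p}=0$ unless $x_\ell\in J$. For $J=\{\bot\}$ this gives $a\in\mathbb Z\bot$, so $A/\mathbb Z\bot$ is torsion-free.

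By (L1) and (L2) there is a finite set $Q$ of primes, depending only on $J$, such that for $p\notin Q$ the supports $[t_\ell(p)]$ with $x_\ell\in J$ and $p\in P_\ell$ are disjoint from each other and from $J$. For these $p$ and $\ell$, one of $\pm n_{\ell p}$ is a coordinate of $y_p$ outside $J$, so $n_{\ell p}=0$. Thus $(\prod_{p\in Q}p)\,a\in\langle J\rangle$. So $A\cap\mathbb QJ$ is finitely generated, and Pontryagin's criterion applies. ∎

A $P$-block $A$ *rejects* $M$ if every homomorphism $A\to M_P$ vanishes at $\bot$. We call an $\aleph_1$-free group $M$ *$\lambda$-tame* if $|M|\le\lambda$ and, for every infinite set $P$ of primes, some $P$-block of cardinality at most $\lambda$ rejects $M$.

Part (a) of the next proposition uses the binary tree argument of [9]. Part (b) is Shelah's simple Black Box argument, as in [17, §1].

**Proposition 2.4.** *An $\aleph_1$-free group $M$ with $|M|\le\lambda$ is $\lambda$-tame in each of the following cases.*

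(a) $|M|<\lambda\le2^{\aleph_0}$.

(b) $|M|^{\aleph_0}\le\lambda$.

(c) *$\lambda\le\sigma^{\aleph_0}$ and $2^\sigma<2^\lambda$ for some infinite cardinal $\sigma$.*

(d) *$M$ is a direct sum of $\lambda$-tame groups.*

**Proof.** We may assume $M\neq0$, so $|M_P|=|M|$. Let $P=\{p_0<p_1<\cdots\}$. Given a set $Y$ of $\omega$-sequences, let $T$ consist of their finite initial segments, and put $P_\eta=P$ and $t_\eta(p_n)=\eta{\restriction}n$ for $\eta\in Y$. This family is admissible for any choice of the integers $k_\eta(p_n)$.

(a) Take $Y\subseteq{}^\omega2$ of cardinality $\lambda$ and $k_\eta(p_n)=\eta(n)$. For $\varphi:A\to M_P$, the map $\eta\mapsto\varphi x_\eta$ is constant on an infinite set. For infinitely many $n$ this set contains two sequences whose first difference is at $n$. For these $n$, (1) gives $\varphi\bot\equiv0\pmod{p_n}$. So $\varphi\bot=0$ by Observation 2.2.

(b) Take $Y={}^\omega(M_P)$. Call $\eta$ *solvable* if some $y\in M_P$ satisfies $y\equiv\eta(n)\pmod{p_n}$ for all $n$. Put $k_\eta(p)=\lfloor\sqrt p\rfloor$ if $\eta$ is solvable, and $k_\eta(p)=0$ otherwise. Given $\varphi:A\to M_P$, define $\eta$ recursively by $\eta(n)=\varphi(\eta{\restriction}n)$. If $\eta$ were not solvable, then (1) would make $\varphi x_\eta$ a solution. So there is a solution $y$, and $\varphi x_\eta-y\equiv\lfloor\sqrt p\rfloor\varphi\bot\pmod p$ for all $p\in P$. Again $\varphi\bot=0$.

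(c) Take $Y\subseteq{}^\omega\sigma$ of cardinality $\lambda$. For $X\subseteq Y$ let $A_X$ be the block with $k_\eta(p)=\lfloor\sqrt p\rfloor$ for $\eta\in X$ and $k_\eta(p)=0$ otherwise. Suppose that for every $X$ there is $\varphi_X:A_X\to M_P$ with $\varphi_X\bot\ne0$. There are at most $\lambda^\sigma=2^\sigma<2^\lambda$ maps $T\cup\{\bot\}\to M_P$. Hence $\varphi_X$ and $\varphi_{X'}$ agree on $T\cup\{\bot\}$ for some $X\not\subseteq X'$. For $\eta\in X\setminus X'$ we obtain $\varphi_Xx_\eta-\varphi_{X'}x_\eta\equiv\lfloor\sqrt p\rfloor\varphi_X\bot\pmod p$ for all $p\in P$, contrary to Observation 2.2.

(d) There are at most $\lambda$ non-zero summands. Choose a rejecting block for each, and take the disjoint union of their sets $T$ and of their families of ladders. The resulting block contains all the chosen ones, with the same $\bot$. It therefore rejects every summand, and hence $M$. ∎

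It remains to treat $2^{\aleph_0}\le|M|<\lambda<|M|^{\aleph_0}$. We first force homomorphisms to be injective modulo $p$ on many prescribed sets.

**Lemma 2.5.** *Let $\sigma$ be infinite and let $\kappa>\sigma^{\aleph_0}$ be regular. There is an admissible family of at most $\kappa^{\aleph_0}$ ladders on $T=\kappa\times\sigma$ whose $P$-block $A$ has the following property. If $M$ is $\aleph_1$-free and $\varphi:A\to M_P$ satisfies $\varphi\bot\ne0$, then for almost all $p\in P$ there is $\gamma<\kappa$ such that*
$$\varphi(\xi,\alpha)\not\equiv\varphi(\xi,\beta)\pmod p\qquad(\gamma\le\xi<\kappa,\ \alpha<\beta<\sigma).\tag{2}$$

**Proof.** There are $\sigma^{\aleph_0}<\kappa$ functions $\tau$ assigning to each $p\in P$ a pair $\alpha^\tau_p<\beta^\tau_p<\sigma$. By Solovay's splitting theorem [13, Theorem 8.10], we can assign to them pairwise disjoint stationary sets $S_\tau\subseteq\{\delta<\kappa:\operatorname{cf}\delta=\omega\}$.

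For $\delta\in S_\tau$, consider the strictly increasing functions from infinite subsets of $P$ onto cofinal subsets of $\delta$. Let $\mathcal F_\delta$ be a maximal family of such functions, any two of which agree at only finitely many primes. Each $f\in\mathcal F_\delta$ defines a ladder by
$$P_f=\operatorname{dom}f,\qquad t_f(p)=(f(p),\alpha_p^\tau)-(f(p),\beta_p^\tau),\qquad k_f(p)=\lfloor\sqrt p\rfloor .$$
Condition (L1) holds because $f$ is injective. Condition (L2) holds by the choice of $\mathcal F_\delta$, and because functions with different suprema agree only finitely often. There are at most $\kappa^{\aleph_0}$ ladders.

Suppose that $\varphi\bot\ne0$ and that the conclusion fails for all $p$ in an infinite set $I\subseteq P$. Since $\kappa$ is regular and greater than $\sigma$, there is a function $\tau$ such that
$$Z_p=\{\xi<\kappa:\varphi(\xi,\alpha_p^\tau)\equiv\varphi(\xi,\beta_p^\tau)\pmod p\}$$
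is unbounded for each $p\in I$. As $S_\tau$ is stationary, some $\delta\in S_\tau$ is a limit point of all these countably many sets. Choose a strictly increasing cofinal map $g:I\to\delta$ with $g(p)\in Z_p$. By maximality, some $f\in\mathcal F_\delta$ agrees with $g$ at infinitely many primes. At each of them, (1) gives $\varphi x_f\equiv\lfloor\sqrt p\rfloor\varphi\bot\pmod p$. This contradicts Observation 2.2. ∎

We need Shelah's theorem on scales [16, II, Theorem 1.5] in the following form. *If $\theta$ is singular of cofinality $\omega$, there are regular cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\theta$ and a set $\mathcal H\subseteq\prod_n\kappa_n$ of cardinality $\theta^+$ such that every element of the product is eventually dominated by a member of $\mathcal H$.*

**Proposition 2.6.** *Every $\aleph_1$-free group $M$ with $|M|<\lambda$ is $\lambda$-tame.*

**Proof.** Put $\mu=|M|+\aleph_0$. We may assume $\lambda=\mu^+$. By Proposition 2.4(a),(b) we may also assume $2^{\aleph_0}\le\mu<\mu^{\aleph_0}$.

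Let $\theta$ be the least cardinal with $\theta^{\aleph_0}>\mu$. Then $2^{\aleph_0}<\theta\le\mu$. For $\sigma<\theta$ we have $\sigma^{\aleph_0}<\theta$, since otherwise $\theta^{\aleph_0}\le\sigma^{\aleph_0}\le\mu$. It follows that $\operatorname{cf}\theta=\omega$, since otherwise $\theta^{\aleph_0}=\theta$. Take $\kappa_n$ and $\mathcal H$ from Shelah's theorem. Passing to a subsequence, we may assume $\kappa_n^{\aleph_0}<\kappa_{n+1}$.

Put $T_n=\{n\}\times\kappa_{n+1}\times\kappa_n$. Let $\mathcal L_n$ be the family on $T_n$ given by Lemma 2.5 with $\kappa=\kappa_{n+1}$ and $\sigma=\kappa_n$. Thus $|\mathcal L_n|<\theta$. We add further ladders on $T=\bigcup_nT_n$.

Since $|\prod_n\kappa_n|=\theta^{\aleph_0}\ge\lambda$, there is $Y\subseteq\prod_n\kappa_n$ of cardinality $\lambda$ whose distinct members differ at almost all $n$. Indeed, take any $\lambda$ members of the product and replace the $n$-th term of each by a code in $\kappa_n$ for its first $n+1$ terms.

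Consider the pairs $(h,q)$, where $h\in\mathcal H$ and $q=(q_n)$ is a strictly increasing sequence in $P$. Their number is at most $\theta^+\cdot2^{\aleph_0}\le\lambda$, so we can partition $Y$ into sets $Y_{hq}$ of cardinality $\lambda$. For $\eta\in Y_{hq}$ define a ladder by
$$P_\eta=\{q_n:n<\omega\},\qquad t_\eta(q_n)=(n,h(n+1),\eta(n)),\qquad k_\eta(q_n)=0 .$$
This ladder meets each $T_n$ at only one prime. That gives (L1), and also (L2) against the members of each $\mathcal L_n$. For distinct $\eta,\eta'\in Y$, an equality $t_\eta(p)=t_{\eta'}(p)\in T_n$ forces $\eta(n)=\eta'(n)$, so it occurs for only finitely many $p$. Hence the whole family is admissible. Its block $A$ has cardinality $\lambda$.

Suppose that $\varphi:A\to M_P$ satisfies $\varphi\bot\neq0$. Apply Lemma 2.5 to each $T_n$ in turn. We obtain primes $q_0<q_1<\cdots$ in $P$ and ordinals $\gamma_n<\kappa_{n+1}$ such that (2) holds on $T_n$ with $p=q_n$ and $\gamma=\gamma_n$. Choose $h\in\mathcal H$ with $h(n+1)\ge\gamma_n$ for almost all $n$. If $\eta,\eta'\in Y_{hq}$ are distinct, then for all large $n$
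$$\varphi x_\eta\equiv\varphi(n,h(n+1),\eta(n))\not\equiv\varphi(n,h(n+1),\eta'(n))\equiv\varphi x_{\eta'}\pmod{q_n}.$$
Thus $\varphi$ takes $\lambda$ distinct values, whereas $|M_P|\le\mu$. So $A$ rejects $M$. ∎

## 3. GLUING THE BUILDING BLOCKS

As in [9], we attach blocks by pushouts and distinguish them by localization. Countably many steps will suffice, because of the following theorem of Göbel and May [8]. It rests on Shelah's elevator [14]; see also Corner [3].

**Theorem 3.1.** *There is a $\mathbb Q$-vector space $V$ of dimension $\lambda$ with four subspaces $V^1,\dots,V^4$ such that the only linear endomorphisms of $V$ leaving each $V^i$ invariant are the scalars.*

Let $E$ be the free group on a basis $(e_\alpha)_{\alpha<\lambda}$ of $V$. Since $E\cap V^i$ spans $V^i$, we can choose $\rho_i\in\operatorname{End}E$ whose image spans $V^i$. A linear map commuting with all $\rho_i$ preserves all $V^i$, and so is a scalar.

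**Observation 3.2.** *Let $Z$ be a $\mathbb Q$-vector space. A linear endomorphism $\chi$ of $V\otimes Z$ which commutes with all $\rho_i\otimes1$ has the form $1\otimes\psi$ with $\psi\in\operatorname{End}Z$.*

**Proof.** Fix $z\in Z$. For each linear form $\zeta$ on $Z$, the map $v\mapsto(1\otimes\zeta)\chi(v\otimes z)$ commutes with all $\rho_i$. So it is a scalar, namely $\zeta(z')$, where $z'$ is the $e_0$-coordinate of $\chi(e_0\otimes z)$. Hence $\chi(v\otimes z)=v\otimes z'$ for all $v$. Put $\psi z=z'$. ∎

Fix a $\lambda$-tame group $W\ne0$. We associate a group $G(s)$ with each sequence $s=(s_\alpha)_{\alpha<\lambda}$ in $\operatorname{End}W$. Put $D=E\otimes W$, and define $f_0,\dots,f_6\in\operatorname{End}D$ by
$$f_0=0,\qquad f_1=1,\qquad f_2(e_\alpha\otimes w)=e_\alpha\otimes s_\alpha w,\qquad f_{2+i}=\rho_i\otimes1\quad(1\le i\le4).$$
Let $L=\bigoplus_{i<\omega}D_i$ be a sum of copies of $D$, with isomorphisms $\iota_i:D\to D_i$, and let $L_n=D_0\oplus\dots\oplus D_{n+1}$.

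List the triples $(i,j,k)$ with $i\ne j$ in $\omega$ and $k\le6$ as $(i_n,j_n,k_n)$, $n<\omega$, so that each occurs infinitely often and $i_n,j_n\le n+1$. Put
$$u_n=\iota_{i_n}+\iota_{j_n}f_{k_n},\qquad C_n=\bigoplus\{D_i: i\le n+1,\ i\ne i_n\}.$$
Then $u_n$ is injective and $L_n=u_nD\oplus C_n$.

Partition the primes into infinite sets $P_n$, $n<\omega$. Choose a $P_n$-block $A_n$ of cardinality at most $\lambda$ which rejects $W$. Write its defining free subgroup as $F_n=\mathbb Z\bot\oplus B_n$, where $B_n$ is spanned by the remaining basis elements. Here $B_n\neq0$ because $W\ne0$, so we may fix an isomorphism $B_n\otimes E\cong E$. It induces an isomorphism $B_n\otimes D\to D_{n+2}$. Together with $\bot\otimes d\mapsto u_nd$, this defines a linear injection
$$g_n:\mathbb Q(F_n\otimes D)=\mathbb Q(A_n\otimes D)\longrightarrow\mathbb QL_{n+1}.$$
Finally put
$$H_n=g_n(A_n\otimes D),\qquad G_0=L_0,\qquad G_{n+1}=G_n+H_n,\qquad G=G(s)=\bigcup_nG_n .$$
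Clearly $L_n\subseteq G_n\subseteq\mathbb QL_n$. The list of triples, the blocks and the isomorphisms $B_n\otimes E\cong E$ are chosen independently of $s$.

**Lemma 3.3.** *$G$ is $\aleph_1$-free of cardinality $\lambda$, and $G\cap\mathbb QL_n=G_n$ for all $n$.*

**Proof.** We have $g_n^{-1}(\mathbb QL_n)=\bot\otimes\mathbb QD$. The group
$$(A_n\otimes D)/(\bot\otimes D)\cong(A_n/\mathbb Z\bot)\otimes D$$
is $\aleph_1$-free by Lemma 2.3 and Observation 2.1, and in particular torsion-free. Hence $H_n\cap\mathbb QL_n=u_nD\subseteq G_n$. This gives $G_{n+1}\cap\mathbb QL_n=G_n$ and $G_{n+1}/G_n\cong(A_n/\mathbb Z\bot)\otimes D$. So the $G_n$ form a pure chain of $\aleph_1$-free groups, and $G$ is $\aleph_1$-free. Also $|G|=|L|=\lambda$. ∎

Let $\pi_n:\mathbb QL\to\mathbb QC_n$ be the projection with kernel $\mathbb Qu_nD\oplus\bigoplus_{i\ge n+2}\mathbb QD_i$.

**Lemma 3.4.** *$\pi_nG\subseteq(C_n)_{P_n}$.*

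**Proof.** We have $\pi_nL=C_n$ and $\pi_nH_n=0$. If $m\ne n$, then $P_m\cap P_n=\emptyset$ gives $A_m\subseteq(F_m)_{P_n}$. Hence $H_m\subseteq L_{P_n}$ and $\pi_nH_m\subseteq(C_n)_{P_n}$. ∎

For $\psi\in\operatorname{End}W$, let $\psi^*$ be the endomorphism of $\mathbb QL$ which acts as $1\otimes\psi$ on each $\mathbb QD_i$.

**Proposition 3.5.** *For any two sequences $s,s'$, restriction of $\psi^*$ to $G(s)$ gives an isomorphism*
$$\{\psi\in\operatorname{End}W:\psi s_\alpha=s'_\alpha\psi\text{ for all }\alpha<\lambda\}\ \cong\ \operatorname{Hom}(G(s),G(s')).$$

**Proof.** Objects built from $s'$ carry a dash. If $\psi$ belongs to the left side, then $\psi^*u_n=u'_n(1\otimes\psi)$. Hence $\psi^*g_n=g_n'(1\otimes1\otimes\psi)$, and $\psi^*G\subseteq G'$. The assignment is clearly injective.

Conversely, let $\varphi:G\to G'$ be a homomorphism, extended linearly to $\mathbb QL$. Fix a triple $(i,j,k)$, and put $u=\iota_i+\iota_jf_k$ and $u'=\iota_i+\iota_jf'_k$. Let $d\in D$. Choose an occurrence $n$ of this triple so large that $\varphi ud\in\mathbb QL_n$. By Lemma 3.4,
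$$a\longmapsto\pi_n'\varphi g_n(a\otimes d)$$
maps $A_n$ into $(C_n)_{P_n}$, which is a direct sum of copies of $W_{P_n}$. Since $A_n$ rejects $W$, this map vanishes at $\bot$. So $\varphi ud\in\ker\pi_n'\cap\mathbb QL_n=\mathbb Qu'D$. We have proved
$$\varphi(\mathbb QuD)\subseteq\mathbb Qu'D\quad\text{for every triple }(i,j,k).$$

The triples with $k=0$ give $\varphi\iota_i=\iota_i\chi_i$ for some $\chi_i\in\operatorname{End}\mathbb QD$. Those with $k=1$ show that all $\chi_i$ equal one map $\chi$. The remaining ones give $\chi f_k=f'_k\chi$. By Observation 3.2, $\chi=1\otimes\psi$ with $\psi\in\operatorname{End}\mathbb QW$, and $k=2$ yields $\psi s_\alpha=s_\alpha'\psi$. Finally $\varphi D_0\subseteq G'\cap\mathbb QL_0=L_0$ by Lemma 3.3. Thus $\psi W\subseteq W$ and $\varphi=\psi^*$. ∎

## 4. PROOF OF THE MAIN THEOREM

**Theorem 4.1.** *Let $\lambda$ be uncountable and let $R$ be a ring with $|R|<\lambda$. The following are equivalent.*

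(i) *$R^+$ is $\aleph_1$-free.*

(ii) *$R\cong\operatorname{End}G$ for an $\aleph_1$-free group $G$ of cardinality $\lambda$.*

(iii) *There are $\aleph_1$-free groups $G_X$ $(X\subseteq\lambda)$ of cardinality $\lambda$ with $\operatorname{End}G_X\cong R$ and $\operatorname{Hom}(G_X,G_Y)=0$ for $X\ne Y$.*

**Proof.** Clearly (iii) implies (ii). Since $\operatorname{End}G$ is a subgroup of the product $G^G$, (ii) implies (i).

Assume (i). By Proposition 2.6, $W=R^+$ is $\lambda$-tame. Write $R=\{r_\alpha:\alpha<\lambda\}$, with repetitions. For $X\subseteq\lambda$ let $s^X_{2\alpha}$ be right multiplication by $r_\alpha$, and let $s^X_{2\alpha+1}$ be $1$ if $\alpha\in X$ and $0$ otherwise. Put $G_X=G(s^X)$, which is $\aleph_1$-free of cardinality $\lambda$ by Lemma 3.3.

The additive maps commuting with all right multiplications are exactly the left multiplications. Hence $\operatorname{End}G_X\cong R$ as rings, by Proposition 3.5. If $\alpha$ belongs to exactly one of $X$ and $Y$, then $\psi s^X_{2\alpha+1}=s^Y_{2\alpha+1}\psi$ forces $\psi=0$. So $\operatorname{Hom}(G_X,G_Y)=0$. ∎

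The proof of (iii) used only that $R^+$ is $\lambda$-tame. Propositions 2.4 and 2.6 therefore also give the following result, in which case (b) is the familiar Black Box situation.

**Theorem 4.2.** *Let $R$ be a ring of uncountable cardinality $\lambda$ with $R^+$ $\aleph_1$-free. Then 4.1(iii) holds in each of the following cases.*

(a) *$R^+$ is a direct sum of groups of cardinality less than $\lambda$; for example, $R^+$ is free.*

(b) $\lambda^{\aleph_0}=\lambda$.

(c) *$\lambda\le\sigma^{\aleph_0}$ and $2^\sigma<2^\lambda$ for some infinite $\sigma$; for example, $\lambda=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$.*

The *finite topology* on $\operatorname{End}G$ has the annihilators of finite subsets of $G$ as basic neighbourhoods of $0$. The use of the module $\bigoplus R/N$ in the next proof goes back to Corner [2].

**Theorem 4.3.** *Let $\lambda$ be uncountable and let $R$ be a complete Hausdorff topological ring. Suppose that $0$ has a neighbourhood basis $\mathfrak N$ of at most $\lambda$ left ideals $N$ with $R/N$ $\aleph_1$-free and $|R/N|<\lambda$. Then $R$ is topologically isomorphic to $\operatorname{End}G$, with the finite topology, for an $\aleph_1$-free group $G$ of cardinality $\lambda$.*

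**Proof.** The group $W=\bigoplus_{N\in\mathfrak N}R/N$ is $\lambda$-tame by Propositions 2.6 and 2.4(d). It is a faithful $R$-module. By continuity of multiplication, each $w\in W$ is annihilated by some $N\in\mathfrak N$. Whenever $Nw=0$, let $s_{N,w}$ be the $R$-endomorphism of $W$ which sends $1+N$ to $w$ and vanishes on the other summands. Let $s$ enumerate these maps, and put $G=G(s)$.

Suppose that $\psi\in\operatorname{End}W$ commutes with all $s_{N,w}$. Since $s_{N,1+N}$ is the projection onto $R/N$, we have $\psi(1+N)=r_N+N$ for some $r_N\in R$. If $Nw=0$, then $\psi w=s_{N,w}\psi(1+N)=r_Nw$. In particular $r_N-r_{N'}\in N'$ for $N\subseteq N'$. Completeness gives $r\in R$ with $r-r_N\in N$ for all $N$, and $\psi$ is multiplication by $r$. Thus $\operatorname{End}G\cong R$ by Proposition 3.5.

An element of $G\subseteq\mathbb QL$ has finitely many non-zero coordinates in $\mathbb QW$, and its annihilator is the intersection of theirs. So this annihilator is open in $R$. Conversely, $N$ is the annihilator of $\iota_0(e_0\otimes(1+N))$. Hence the two topologies agree. ∎

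## 5. A COUNTEREXAMPLE

Theorem 4.2 suggests that $|R|\le\lambda$ might always suffice in Theorem 4.1. This is false.

**Theorem 5.1.** *Let $\kappa$ be an uncountable strong limit cardinal of cofinality $\omega$. There is a commutative ring $R$ of cardinality $\kappa$, with $R^+$ $\aleph_1$-free, which is the endomorphism ring of an $\aleph_1$-free group of cardinality $\lambda$ if and only if $\lambda>\kappa$.*

The ring comes from a universal group. We construct this group by the method used at such cardinals by Grossberg, Shelah [12] and Shelah [17, §1].

**Lemma 5.2.** *For $\kappa$ as above, there is an $\aleph_1$-free group $M$ of cardinality $\kappa$ into which every $\aleph_1$-free group of cardinality at most $\kappa$ embeds.*

**Proof.** Choose an increasing sequence of infinite cardinals $\sigma_n=\sigma_n^{\aleph_0}<\kappa$ with supremum $\kappa$. Let $G$ be $\aleph_1$-free with $|G|\le\kappa$.

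By a closure argument of length $\omega_1$, any $\sigma_n$ elements of $G$ lie in a subgroup $K$ of cardinality at most $\sigma_n$ with the following property: every countable system of integral linear equations with constants in $K$ which is solvable in $G$ is solvable in $K$.

For such $K$, the quotient $G/K$ is $\aleph_1$-free. To see this, let $c_i\in G$ for $i<\omega$. The system of all equations $\sum n_ix_i=k$ with $k=\sum n_ic_i\in K$ is countable, so it has a solution $(b_i)$ in $K$. Then $c_i+K\mapsto c_i-b_i$ defines a homomorphism $\langle c_i+K:i<\omega\rangle\to G$. It is a section of the quotient map, so its domain embeds in $G$ and is free.

Consequently $G$ is the union of a chain $0=K_0\subseteq K_1\subseteq\cdots$ with $|K_{n+1}|\le\sigma_n$ and $K_{n+1}/K_n$ $\aleph_1$-free.

Put $M_0=0$, and suppose that $M_n$ is defined with $|M_n|<\kappa$. List, up to isomorphism over $U_i$, all extensions $U_i\subseteq U'_i$ such that $U_i\subseteq M_n$, $|U_i'|\le\sigma_n$ and $U'_i/U_i$ is $\aleph_1$-free. There are at most $2^{|M_n|+\sigma_n}<\kappa$ of them. Let $M_{n+1}$ be the pushout of $\bigoplus U_i\to M_n$ and $\bigoplus U_i\to\bigoplus U_i'$. Then $|M_{n+1}|<\kappa$ and $M_{n+1}/M_n\cong\bigoplus U'_i/U_i$, and each $U_i'$ embeds in $M_{n+1}$ over $U_i$.

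By Observation 2.1, $M=\bigcup M_n$ is $\aleph_1$-free. Every embedding $K_n\to M_n$ extends to an embedding $K_{n+1}\to M_{n+1}$, so $G$ embeds in $M$. Taking $G$ free of rank $\kappa$ shows that $|M|=\kappa$. ∎

**Proof of Theorem 5.1.** Take $M$ from Lemma 5.2, and let $R=\mathbb Z\oplus M$ be the commutative ring in which $M$ is an ideal with $M^2=0$. Theorem 4.1 realizes $R$ in every cardinality $\lambda>\kappa$.

Suppose that $\operatorname{End}G=R$, where $G$ is $\aleph_1$-free and $|G|\le\kappa$. Fix an embedding $\iota:G\to M$. For $g\in G$, the map $x\mapsto\iota(x)g$ is an endomorphism of $G$. Since $R$ is commutative, it commutes with every $m\in M$. Hence
$$\iota(mx)g=m\,\iota(x)g=0\qquad(m\in M,\ x,g\in G).$$
As $G$ is a faithful $R$-module, $\iota(mx)=0$, and so $mx=0$. Thus $MG=0$, which contradicts faithfulness. ∎

Together with Theorems 4.1 and 4.2(b), this settles the boundary case under GCH.

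**Corollary 5.3.** *Assume GCH and let $\lambda$ be uncountable. Every ring of cardinality at most $\lambda$ with $\aleph_1$-free additive group is the endomorphism ring of an $\aleph_1$-free group of cardinality $\lambda$ if and only if $\operatorname{cf}\lambda>\omega$.*

Without GCH we have not determined all cardinals $\lambda$ for which $|R|=\lambda$ can be allowed. The first case left open is $|R|=\lambda=\aleph_1$ with $R^+$ not free and $2^{\aleph_0}=2^{\aleph_1}$.

## REFERENCES

[1] M. Asgharzadeh, M. Golshani, S. Shelah, *Representing a ring as the endomorphism ring of an abelian group*, arXiv:2609.06577.

[2] A. L. S. Corner, *Endomorphism rings of torsion-free abelian groups*, Proc. Internat. Conf. Theory of Groups (Canberra 1965), Gordon and Breach, 1967, 59–69.

[3] A. L. S. Corner, *Fully rigid systems of modules*, Rend. Sem. Mat. Univ. Padova 82 (1989), 55–66.

[4] A. L. S. Corner, R. Göbel, *Prescribing endomorphism algebras, a unified treatment*, Proc. London Math. Soc. (3) 50 (1985), 447–479.

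[5] A. L. S. Corner, R. Göbel, *Small almost free modules with prescribed topological endomorphism rings*, Rend. Sem. Mat. Univ. Padova 109 (2003), 217–234.

[6] L. Fuchs, *Infinite Abelian Groups I*, Academic Press, 1970.

[7] R. Göbel, D. Herden, S. Shelah, *Prescribing endomorphism algebras of $\aleph_n$-free modules*, J. Eur. Math. Soc. 16 (2014), 1775–1816.

[8] R. Göbel, W. May, *Four submodules suffice for realizing algebras over commutative rings*, J. Pure Appl. Algebra 65 (1990), 29–43.

[9] R. Göbel, S. Shelah, *On the existence of rigid $\aleph_1$-free abelian groups of cardinality $\aleph_1$*, arXiv:math/0104194.

[10] R. Göbel, S. Shelah, *Indecomposable almost free modules – the local case*, arXiv:math/0011182.

[11] R. Göbel, S. Shelah, *Endomorphism rings of modules whose cardinality is cofinal to omega*, arXiv:math/0011186.

[12] R. Grossberg, S. Shelah, *On universal locally finite groups*, Israel J. Math. 44 (1983), 289–302.

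[13] T. Jech, *Set Theory*, third edition, Springer, 2003.

[14] S. Shelah, *Infinite abelian groups, Whitehead problem and some constructions*, Israel J. Math. 18 (1974), 243–256.

[15] S. Shelah, *A combinatorial theorem and endomorphism rings of abelian groups II*, Abelian Groups and Modules (Udine 1984), Springer, 1984, 37–86.

[16] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[17] S. Shelah, *Universal structures*, arXiv:math/0405159.
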